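\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Wilson loops and circulating currents in nonlinear oscillator networks far from equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the stationary currents of a network of nonlinear oscillators, each with its own bath, are sums over the Wilson loops of the $U_1$ gauge field formed by the couplings. The series converges at weak coupling, however far apart the bath parameters are, at a rate independent of the size of the network. The weight of each simple loop is given exactly by the spectra of the uncoupled oscillators. Beyond weak coupling, and for every profile of temperatures and chemical potentials, we prove that a flux other than $0$ or $\pi$ induces circulation for almost all dampings and Hermitian couplings. We also determine exactly when the network dissipates. Curvature alone produces no entropy, and the currents it sustains carry no heat.
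\end{abstract}

\maketitle

\section{Introduction}

Gauge fields control transport through the phases they attach to closed paths. This principle underlies both lattice gauge theory \cite{wilson} and the persistent currents of rings in equilibrium \cite{byers}. Its consequences for nonlinear systems out of equilibrium, whose stationary state is unknown, are much harder to establish.

For master equations, Schnakenberg's theory expresses the thermodynamic forces through the cycles of a graph \cite{schnakenberg}, and Polettini interpreted these forces as holonomies \cite{polettini}.

Borlenghi proposed a similar picture in real space for networks governed by the discrete nonlinear Schr\"odinger equation (DNLS) \cite{b16}. He identified the phases of the couplings with a $U_1$ connection, and its curvature with a force that drives circulating currents. The evidence was a symmetry argument and simulations of four oscillators. A general expression for the entropy production of such networks was derived afterwards, with simulations of a chain and a dimer \cite{b17}.

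Much of the later work concerns linear systems. Persistent and nonreciprocal heat flows have been predicted \cite{zhu,biehs}, and flux-controlled flows have been measured in a loop of three resonators \cite{slim}. Equilibrium currents of a tight-binding Hamiltonian have been decomposed over the cycles of an arbitrary graph \cite{cipollini}. On the nonlinear side, transport has been studied in a flux-threaded diamond chain \cite{danieli}.

Rigorous results include the leading-order energy flow, uniformly in the size, for lattices whose coupling and damping vanish together \cite{dymov}. There are also perturbative theorems on the stationary states of diffusions and dissipative lattices \cite{ramirez,bertini}. To our knowledge, none of these works determines the flux dependence of the currents in a general nonlinear network out of equilibrium, or proves that the predicted circulation exists there.

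Here we do both. The main result, Theorem~\ref{th:loop}, is a convergent expansion of the currents in Wilson loops, with exact weights for simple loops. Theorem~\ref{th:exist} deduces from it the existence of circulation far from equilibrium, with no smallness condition on the coupling. Theorems~\ref{th:ep} and \ref{th:eq} correct the interpretation given in Ref.~\cite{b16}: the part of the coupling that causes dissipation is independent of the curvature.

Section~\ref{sec:model} defines the model and finds its thermodynamic forces. Section~\ref{sec:loops} contains the loop expansion and the results on circulation. Section~\ref{sec:plaq} applies them to the plaquette, and Sec.~\ref{sec:concl} discusses their limits.

\section{Nonlinear network model}\label{sec:model}

Each node of a finite graph carries an amplitude $\psi_m=\sqrt{p_m}\,e^{i\phi_m}$, which obeys \cite{iubini,b16}
\begin{equation}\label{eq:dnls}
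\dot\psi_m=-(\alpha_m+i)\Big[\omega_m(p_m)\psi_m+\sum_nA_{mn}\psi_n\Big]+\alpha_m\mu_m\psi_m+\xi_m .
\end{equation}
The $\xi_m$ are independent circular Gaussian noises with $\av{\xi_m^*(t)\xi_m(t')}=2\alpha_mT_m\delta(t-t')$. The dampings $\alpha_m$ and temperatures $T_m$ are positive, and the chemical potentials $\mu_m$ are real. Each $\omega_m$ is a nonconstant real polynomial with positive leading coefficient. The matrix $A$ is complex, supported on the links, and otherwise arbitrary. In the notation of Ref.~\cite{b16}, the gain is $\gamma_m=\alpha_m\mu_m$ and the coupling is $(1-i\alpha_m)A_{mn}$. We write the drift as
\begin{equation}
b_m=-(\alpha_m+i)u_m-i\mu_m\psi_m,\qquad u_m=(\omega_m-\mu_m)\psi_m+\sum_nA_{mn}\psi_n .
\end{equation}

The particle, energy and heat currents received by $m$ from $n$ are
\begin{equation}
j^p_{mn}=2\im[A_{mn}\psi_m^*\psi_n],\qquad
j^E_{mn}=-2\re[A_{mn}\dot\psi_m^*\psi_n],\qquad
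j^Q_{mn}=j^E_{mn}-\mu_mj^p_{mn}.
\end{equation}
The signs are such that a wave of frequency $\nu$ has $j^E=\nu j^p$. As in Ref.~\cite{b17}, the factor $1-i\alpha_m$ due to the bath is not included. The noise drops out of the averages, so $\av{j^X_{mn}}=2\im\av{O^X_{mn}}$ with
\begin{equation}\label{eq:obs}
O^p_{mn}=A_{mn}\psi_m^*\psi_n,\qquad
O^Q_{mn}=-iA_{mn}(b_m^*-i\mu_m\psi_m^*)\psi_n=(1+i\alpha_m)A_{mn}u_m^*\psi_n .
\end{equation}
The circulation on an oriented cycle $P$ is $\cJ^X_P=\sum_{(m,n)\in P}\av{j^X_{mn}}$.

Let $\partial_m=\partial/\partial\psi_m$ and $\partial_m^*=\partial/\partial\psi_m^*$. The generator of Eq.~\eqref{eq:dnls} is $\cL=\cL_0+V$. Here $\cL_0=\sum_m\cL_m$ describes the uncoupled oscillators, and $V$ is the sum of the operators
\begin{equation}
V^+_{mn}=K_{mn}\psi_n\partial_m,\qquad V^-_{mn}=K^*_{mn}\psi_n^*\partial_m^*,\qquad K_{mn}=-(\alpha_m+i)A_{mn}.
\end{equation}
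The uncoupled stationary density is $\rho_0\propto\exp(-\sum_mU_m)$, with $T_mU_m=\int_0^{p_m}[\omega_m(p)-\mu_m]\,dp$. We denote its averages by $\av{\cdot}_0$ and put $(F,G)=\av{F^*G}_0$ and $\|F\|^2=(F,F)$. We also put $\|dF\|^2=\sum_m(\|\partial_mF\|^2+\|\partial_m^*F\|^2)$, and call $H$ the Sobolev space with norm $\|F\|_H^2=\|F\|^2+\|dF\|^2$. Integration by parts gives
\begin{equation}\label{eq:form}
-(F,\cL_mG)=T_m\big[(\alpha_m+i)(\partial_mF,\partial_mG)+(\alpha_m-i)(\partial_m^*F,\partial_m^*G)\big]+i\mu_m(F,N_mG).
\end{equation}
The local charge $N_m=\psi_m\partial_m-\psi_m^*\partial_m^*$ is symmetric and commutes with $\cL_0$.

\begin{lemma}\label{lem}
Equation~\eqref{eq:dnls} has a unique stationary density $\rho$. It is smooth and positive, its moments are finite, and $\rho/\rho_0\in H$. Stationary averages of polynomials are real analytic in $\alpha_m$, $T_m$, $\mu_m$ and $A_{mn}$.
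\end{lemma}

\begin{proof}
The damping is superlinear, so $Y=(1+\sum_mp_m)^k$ satisfies $\cL Y\le -Y+\mathrm{const}$ for each $k\ge1$. With nondegenerate noise, this implies a unique smooth positive $\rho$ with finite moments, and $|e^{t\cL}O-\av O|\le cYe^{-t/\tau}$ for bounded $O$ \cite{meyn}.

For a test function $O$, the function $G=\int_0^\infty(e^{t\cL}O-\av O)\,dt$ therefore solves $\cL G=\av O-O$ and grows at most polynomially. So does its gradient, by interior elliptic estimates. Testing against cutoffs of $G$ gives the following fact.

$(*)$ A complex measure with finite moments that solves the stationary Fokker--Planck equation is a multiple of $\rho$.

Next, integration by parts gives
\[
\|F\partial_mU_m\|^2=\av{|F|^2\partial_m\partial_m^*U_m}_0+\av{\partial_m^*U_m\,\partial_m|F|^2}_0 .
\]
Since $\partial_m\partial_m^*U_m=o(|\partial_mU_m|^2)$ at infinity, $\|F\partial_mU_m\|\le c\|F\|_H$. Moreover $|\partial_mU_m|^2$ grows at least as $p_m^3$. Hence $H$ is compactly embedded in $L^2(\rho_0)$, and for every $\epsilon>0$
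\begin{equation}\label{eq:small}
\|\psi_mF\|\le\epsilon\|F\|_H+c_\epsilon\|F\| .
\end{equation}
By Eqs.~\eqref{eq:form} and \eqref{eq:small}, the form $\cE(F,G)=-(F,\cL G)$ is bounded on $H$, and $\re\cE(F,F)\ge c\|F\|_H^2-c'\|F\|^2$. On the functions of zero mean, $F\mapsto\cE(F,\cdot)$ is thus a Fredholm map of index zero. It is injective: as $\cE(F,1)=0$, an element of its kernel gives a stationary measure $F^*\rho_0$ of zero mass, which vanishes by $(*)$. We can therefore solve $\cE(1+F,\cdot)=0$, and $(*)$ gives $\rho=(1+F)\rho_0$.

Finally, vary the parameters while keeping $\rho_0$ fixed. The form depends polynomially on them and remains bounded on $H$. For the diffusion term this follows from $(F,\partial_m\partial_m^*G)=(F\partial_m^*U_m-\partial_m^*F,\partial_m^*G)$. The inverse map, and with it $F$, is then locally analytic.
\end{proof}

We take time reversal to be $\psi\to\psi^*$ together with $A\to A^*$ (entrywise), so that fluxes are reversed like magnetic fields. The reversible drift $b_m^R=-i(u_m+\mu_m\psi_m)$ has zero divergence, and the irreversible drift is $-\alpha_mu_m$. The entropy production has the standard form \cite{b17}
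\begin{equation}
\sigma=\sum_m\frac{2\alpha_m}{T_m}\av{|v_m|^2},\qquad v_m=u_m+T_m\partial_m^*\ln\rho .
\end{equation}

\begin{theorem}\label{th:ep}
For any coupling, $\sigma=\sum_{m,n}\av{j^Q_{mn}}/T_m$. It vanishes if and only if every pair of coupled nodes satisfies
\begin{equation}\label{eq:db}
A_{mn}/T_m=A_{nm}^*/T_n,\qquad \mu_m=\mu_n .
\end{equation}
In that case $\rho\propto e^{-U}$, with $U=\sum_mU_m+\sum_{m,n}A_{mn}\psi_m^*\psi_n/T_m$.
\end{theorem}

\begin{proof}
For constant nondegenerate diffusion and a drift in $L^2(\rho)$, the field $\nabla\ln\rho$ is a limit in $L^2(\rho)$ of gradients of test functions \cite{bogachev}. We may thus test the stationary equation with $\ln\rho$. The divergence-free drift drops out, leaving $\sum_m\alpha_m\re\av{v_m\partial_m\ln\rho}=0$. Hence, as in Ref.~\cite{b17},
\[
\sigma=\sum_m\frac{2\alpha_m}{T_m}\re\av{v_mu_m^*}=\sum_m\frac{2\alpha_m}{T_m}\av{|u_m|^2-T_m\partial_mu_m}.
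\]
The identity $\av{\cL U_m}=0$ reads $2\alpha_m\av{|u_m|^2-T_m\partial_mu_m}=\sum_n\av{j^Q_{mn}}$, which proves the formula.

If $\sigma=0$, then $u_m/T_m=\partial_m^*U$ with $U=-\ln\rho$ real. Equality of the mixed derivatives gives the first condition in Eq.~\eqref{eq:db} and the stated form of $U$. Given that condition, $e^{-U}$ is stationary exactly when
\[
\sum_m2\re[b_m^R\partial_mU]=-\sum_{\rm links}(\mu_m-\mu_n)\,j^p_{mn}/T_m
\]
vanishes identically. This is the second condition, and the converse follows as well.
\end{proof}

Equation~\eqref{eq:db} extends the known condition for real nonreciprocal couplings \cite{loos,fruchart}. It shows that the forces are $\mu_m-\mu_n$ and $1-r_{mn}$, where $r_{mn}=T_mA_{nm}^*/(T_nA_{mn})$. For uniform $\mu$, the stationarity of $\av{\psi_m^*\psi_n}$ makes the matrix $\av{O^Q_{mn}}/A_{mn}$ Hermitian, so that
\begin{equation}\label{eq:bilinear}
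\sigma=\sum_{\rm links}\frac{2}{T_m}\im\big[(1-r_{mn})\av{O^Q_{mn}}\big].
\end{equation}
For example, let $T$ and $\mu$ be uniform. Let $r_{mn}$ equal a real number $r\ne1$ along a cycle $P$, as in a Hatano--Nelson ring \cite{hatano}, and $1$ elsewhere. Then $\cJ^Q_P=T\sigma/(1-r)\neq0$. Heat circulates at every coupling strength, even with real couplings. Loops of heat flow without a gauge field also occur in mechanical networks with unequal temperatures \cite{eckmann}.

\section{Wilson loops and circulating currents}\label{sec:loops}

To separate the gauge field from the rest of the coupling, write
\begin{equation}
A_{mn}=-C_{mn}e^{i\theta_{mn}},\qquad \theta_{nm}=-\theta_{mn}.
\end{equation}
In general $C$ is complex and not symmetric. By Hermitian coupling we mean that $C$ is real and symmetric. Local rotations of the $\psi_m$ change $\theta$ by a gradient \cite{b16}. They leave invariant the currents and the flux $\Phi(P)=\sum_{(m,n)\in P}\theta_{mn}$ of each closed walk $P$. Note that $r_{mn}$ does not depend on $\theta$.

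The expansion is built from the autocorrelation and the response of an uncoupled oscillator,
\[
s_m(t)=s_m(-t)^*=\av{\psi_m^*e^{t\cL_m}\psi_m}_0,\qquad g_m(t)=\av{\partial_me^{t\cL_m}\psi_m}_0\qquad(t\ge0).
\]
The spectrum is $S_m(\nu)=\int_{-\infty}^\infty e^{i\nu t}s_m\,dt$, and the susceptibility is $\chi_m(\nu)=(\alpha_m+i)\int_0^\infty e^{i\nu t}g_m\,dt$. Equation~\eqref{eq:form} gives the fluctuation--dissipation relation
\begin{equation}\label{eq:fdt}
\dot s_m+i\mu_ms_m=-T_m(\alpha_m+i)g_m,\qquad
T_m\chi_m(\nu)=\av{p_m}_0+i(\nu-\mu_m)\int_0^\infty e^{i\nu t}s_m\,dt .
\end{equation}

Convergence is controlled by one number for each oscillator. Let $\Lambda_m$ be any constant such that all functions $f(\psi_m)$ of zero mean satisfy
\begin{equation}\label{eq:poincare}
\|f\|^2\le\Lambda_m\|df\|^2,\qquad \|\psi_mf\|\le\Lambda_m\|df\| .
\end{equation}
Such a constant exists by the compact embedding and Eq.~\eqref{eq:small}. Taking $f=\psi_m$ shows that $\av{p_m}_0\le\Lambda_m$. Define
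\begin{equation}\label{eq:q}
h_{mn}=|K_{mn}|\sqrt{\Lambda_n/\Lambda_m},\qquad
q=\max_m\frac{2\Lambda_m}{\alpha_mT_m}\sum_n(h_{mn}+h_{nm}).
\end{equation}
Only nearest neighbours enter $q$, so it does not grow with the size of the network. For any bath parameters, $q<1$ when the coupling is weak enough.

\begin{theorem}\label{th:loop}
If $q<1$, the stationary currents with $X=p,Q$ are
\begin{equation}\label{eq:loop}
\av{j^X_{mn}}=2\im\sum_Pw^X(P)\,e^{i\Phi(P)},
\end{equation}
where $P$ runs over the closed walks whose first step is $m\to n$. The weights do not depend on $\theta$, and involve only the nodes and links visited by $P$. The walks of length $\ell$ satisfy
\begin{equation}\label{eq:bound}
\sum_{|P|=\ell}|w^p(P)|\le|A_{mn}|\sqrt{\Lambda_m\Lambda_n}\;q^{\ell-1},\qquad
\sum_{|P|=\ell}|w^Q(P)|\le Mq^{\ell-2},
\end{equation}
where $M$ depends only on node $m$, its links and its neighbours. For a simple cycle $L\to1\to2\to\dots\to L$ with $L\ge3$,
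\begin{equation}\label{eq:weight}
w^p(P)=-C_{L1}\sum_{a=1}^L\int\frac{d\nu}{2\pi}\,S_a(\nu)\prod_{j<a}C_{j,j+1}\chi_j(\nu)\prod_{j>a}C^*_{j,j-1}\chi_j^*(\nu),
\end{equation}
and $w^Q(P)$ is the same expression with a factor $\nu-\mu_L$ under the integral.
\end{theorem}

Equation~\eqref{eq:loop} is a nonequilibrium counterpart of the random-walk representations of spin systems \cite{brydges}. Products of spectra and susceptibilities like those in Eq.~\eqref{eq:weight} appear in the linear-response approximation for neural networks \cite{lindner,trousdale}. For a simple cycle they are exact, whatever the nonlinearity.

The proof uses an idea from interacting particle systems and weakly coupled spin systems \cite{liggett,yarotsky}. A fluctuation involving many nodes feels many couplings, but it also decays proportionally faster. Here the perturbation is unbounded and $\cL_0$ is not self-adjoint. We handle this with a time-integrated bound of Miyadera--Voigt type \cite{voigt}, in a norm built on product functions.

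\begin{proof}
\emph{Step 1: a size-independent estimate.}
Call $F=\prod_{m\in\Omega}f_m(\psi_m)$ a \emph{product} if each $f_m$ is square integrable and has zero mean. Constants count as products, with $\Omega$ empty. Let $\|G\|_B$ be the infimum of $\|F_1\|+\|F_2\|+\cdots$ over all representations $G=F_1+F_2+\cdots$ by products. This defines a Banach space $B$ with $\|G\|\le\|G\|_B$. A factor with nonzero mean can be split into its mean and its fluctuation, which costs at most a factor $\sqrt2$.

Put $RG=\int_0^\infty e^{t\cL_0}(G-\av G_0)\,dt$. By Eqs.~\eqref{eq:form} and \eqref{eq:poincare}, $R$ is bounded from $L^2(\rho_0)$ to $H$, and $\cL_0RG=\av G_0-G$. Let $V_e$ run over all the operators $V^\pm_{mn}$. We claim that
\begin{equation}\label{eq:key}
\sum_e\|V_eRG\|_B\le q\,\|G\|_B .
\end{equation}
Since $V_eR$ is continuous from $L^2(\rho_0)$ to $L^1(\rho_0)$, it acts term by term on a representation of $G$. It therefore suffices to bound the left side by $q\|F\|$ when $G=F$ is a nonconstant product.

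The forms \eqref{eq:form} are sectorial, so $f_m(t)=e^{t\cL_m}f_m$ is a smooth $H$-valued function for $t>0$. The function $F_t=e^{t\cL_0}F=\prod_m f_m(t)$ is again a product. Set $y_m=\sqrt{\Lambda_m}\,\|df_m(t)\|/\|f_m(t)\|$, so that $y_m\ge1$. The real part of Eq.~\eqref{eq:form} gives
\begin{equation}\label{eq:decay}
-\frac{d}{dt}\|F_t\|=\|F_t\|\sum_{m\in\Omega}\frac{\alpha_mT_m}{\Lambda_m}\,y_m^2 .
\end{equation}

Now $V^\pm_{mn}F_t=0$ unless $m\in\Omega$. If also $n\in\Omega$, two factors have to be split. Using Eq.~\eqref{eq:poincare} and $\|\partial f\|+\|\partial^*f\|\le\sqrt2\|df\|$, we obtain
\[
\sum_\pm\|V^\pm_{mn}F_t\|_B\le2\sqrt2\,h_{mn}y_my_n\|F_t\|\le2h_{mn}(y_m^2+y_n^2)\|F_t\| .
\]
If $n\notin\Omega$, the new factor $\psi_n$ or $\psi_n^*$ has zero mean and norm at most $\sqrt{\Lambda_n}$. Then
\[
\sum_\pm\|V^\pm_{mn}F_t\|_B\le2h_{mn}y_m\|F_t\|\le2h_{mn}y_m^2\|F_t\| .
\]
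Summing over $m,n$ and comparing with Eqs.~\eqref{eq:q} and \eqref{eq:decay}, we find
\[
\sum_e\|V_eF_t\|_B\le-q\,\frac{d}{dt}\|F_t\| .
\]
Integration over $t$ proves Eq.~\eqref{eq:key}.

\emph{Step 2: the series.}
Lemma~\ref{lem} gives $\cE(\rho/\rho_0,RG)=0$, that is, $\av G=\av G_0+\av{VRG}$ for $G\in B$. After $k$ iterations the remainder is at most $\|\rho/\rho_0\|\,q^k\|G\|_B$, which tends to zero. Hence
\begin{equation}\label{eq:series}
\av G=\sum_{k\ge0}\;\sum_{e_1,\dots,e_k}\av{V_{e_k}R\cdots V_{e_1}RG}_0 .
\end{equation}
By Eq.~\eqref{eq:key}, the moduli of the terms of order $k$ add up to at most $q^k\|G\|_B$.

\emph{Step 3: closed walks.}
Both $V^+_{jl}$ and $V^-_{lj}$ lower $N_j$ by one, raise $N_l$ by one, and depend on $\theta$ only through a factor $e^{i\theta_{jl}}$. Draw each as an arrow $j\to l$. In the same way $O^p_{mn}$ is an arrow $m\to n$. Each term of $O^Q_{mn}$ is either this arrow or a pair $l\to m\to n$.

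A term of Eq.~\eqref{eq:series} vanishes unless all charges add up to zero, so as many arrows enter each node as leave it. It also vanishes unless each derivative acts on a variable already present, so the arrows form a connected graph. By Euler's theorem they can be traversed as one closed walk starting with $m\to n$. Sharing each term equally among the walks obtained in this way defines $w^X$ and gives Eq.~\eqref{eq:loop}.

A term of order $k$ has length $k+1$, or $k+2$ if the observable supplies two arrows. This gives Eq.~\eqref{eq:bound}, with $M$ the sum of the $B$-norms of the terms of $O^Q_{mn}$.

\emph{Step 4: simple cycles.}
Take $G=A_{L1}\psi_L^*\psi_1$. Each link $(j,j+1)$ is used once, either by $V^+_{j,j+1}$ (type $+$) or by $V^-_{j+1,j}$ (type $-$). The intermediate functions are charged and have zero mean, so $R$ acts on them as $\int_0^\infty e^{t\cL_0}dt$. Summing over the order of the operators amounts to integrating the time at which each one acts independently over $(0,\infty)$. The integrand factorises over the nodes.

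From its left link, node $j$ receives $\psi_j$ (type $+$) or $\partial_j^*$ (type $-$). From its right link it receives $\partial_j$ (type $+$) or $\psi_j^*$ (type $-$). The observable acts at time zero, like a link of type $+$ to the left of node $1$ and one of type $-$ to the right of node $L$.

A node that receives two derivatives gives zero. The types therefore change exactly once, from $+$ to $-$, at some node $a$, which contributes $s_a$. At every other node the derivative must follow the multiplication, after a delay $\tau_j>0$. Thus
\begin{equation}\label{eq:time}
w^pe^{i\Phi}=A_{L1}\sum_a\int\prod_{j\ne a}d\tau_j\;s_a\Big(\sum_{j>a}\tau_j-\sum_{j<a}\tau_j\Big)\prod_{j<a}K_{j,j+1}g_j(\tau_j)\prod_{j>a}K^*_{j,j-1}g_j^*(\tau_j).
\end{equation}
The functions $s_j$ and $g_j=\av{(\partial_jU_j)\,e^{t\cL_j}\psi_j}_0$ are bounded and decay exponentially, and so do their derivatives. Inserting $s_a(t)=\int S_ae^{-i\nu t}d\nu/2\pi$ gives Eq.~\eqref{eq:weight}.

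For the heat current, insert $b_L^*=\cL_L\psi_L^*+\sum_lK^*_{Ll}\psi_l^*$ in Eq.~\eqref{eq:obs}. Only $l=L-1$ contributes to the simple cycle. Replacing $\psi_L^*$ by $b_L^*$ turns $g_L^*(\tau)$ into $\dot g_L^*(\tau)+\delta(\tau)$ when $a<L$, and $s_L(-t)$ into its $t$-derivative when $a=L$. Since $g_L(0)=1$, both changes multiply the frequency integrand by $i\nu$. The total factor is $-i(i\nu-i\mu_L)=\nu-\mu_L$.
\end{proof}

The theorem limits the range over which a flux can act. Suppose that two gauge fields give the same flux to all closed walks through $(m,n)$ shorter than $\ell$. Their particle currents on that link then differ by at most
\begin{equation}
4|A_{mn}|\sqrt{\Lambda_m\Lambda_n}\,\frac{q^{\ell-1}}{1-q}.
\end{equation}
In particular, the flux-induced current of a ring is exponentially small in its length.

The condition $q<1$ can be made explicit for the Kerr law $\omega_m=\omega_m^0+\lambda_mp_m$. Suppose that $\omega_m^0>\mu_m$, and put $x=T_m/(\omega_m^0-\mu_m)$. The Hessian of $U_m$ is at least $2/x$, so the Bakry--\'Emery criterion \cite{bakry} gives $\|f\|^2\le x\|df\|^2$ for $f$ of zero mean. Integrating $\av{|f|^2\psi_m\partial_mU_m}_0$ by parts gives
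\[
\|\psi_mf\|^2/x\le\|f\|^2+\sqrt2\,\|\psi_mf\|\,\|df\| ,
\]
whence $\|\psi_mf\|\le2x\|df\|$. One may therefore take $\Lambda_m=2T_m/(\omega_m^0-\mu_m)$.

At high temperature there is a better choice, valid for any $\mu_m$. The substitution $\psi_m=(T_m/\lambda_m)^{1/4}z$ turns $U_m$ into $\epsilon|z|^2+|z|^4/2$, with $\epsilon=O(T_m^{-1/2})$. Uniformly for $|\epsilon|\le1$, this is a bounded perturbation of a uniformly convex potential. The Poincar\'e constant \cite{bakry} and the constants in Eq.~\eqref{eq:small} are then uniform, and one may take $\Lambda_m\propto\sqrt{T_m/\lambda_m}$. At fixed temperature ratios this gives $q=O(T^{-1/2})$. For the Kerr law, Theorem~\ref{th:loop} thus holds at \emph{every} coupling once the baths are hot enough.

The remaining two results do not require $q<1$. The first describes what the curvature does when all forces vanish.

\begin{theorem}\label{th:eq}
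If $\sigma=0$, then $\av{j^Q_{mn}}=0$ and $\av{j^E_{mn}}=\mu_m\av{j^p_{mn}}$ on every link, for every gauge field.

Suppose moreover that $T$ is uniform and $C$ is positive on all links. Let $\theta_{mn}=\Phi$ on one link that belongs to a cycle, and $\theta=0$ on the others. Then $\av{j^p_{mn}}$ has the sign of $-\sin\Phi$, and vanishes only if $\sin\Phi=0$.
\end{theorem}

On a ring, every gauge field can be brought to this form, with any link as the twisted one.

\begin{proof}
We have $\av{u_m^*\psi_n}=T_m\av{\psi_n\partial_mU}=T_m\av{\partial_m\psi_n}=0$, which proves the first statement.

For the second, note that $\av{j^p_{mn}}=T\partial_\Phi\ln Z$, where $Z=\int e^{-U}$ is even and $2\pi$-periodic in $\Phi$. Let $0<\Phi<\pi$ and fix the powers. The phases then form an XY model with couplings $J_{jl}=2C_{jl}\sqrt{p_jp_l}/T>0$. Let $W(x)$ be the weight of $\phi_n-\phi_m=x$ with the twisted link removed, and let $f(x)=e^{J_{mn}\cos x}$. Both functions are even. The integral over the phases is proportional to their convolution at $\Phi$, whose derivative is
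\[
\int_0^\pi f'(y)\,[W(\Phi-y)-W(\Phi+y)]\,dy .
\]
Since $f'<0$, it suffices to show that the bracket is positive.

We use Wolff's Ising embedding \cite{wolff} and Griffiths' expansion \cite{griffiths}. Write $\phi_j=\varepsilon_j|\phi_j|$ with $\varepsilon_j=\pm1$, and fix $|\phi_m|=y$ and $|\phi_n|=\Phi$. The bracket is an integral over the other $|\phi_j|\in(0,\pi)$, with positive weight, of
\[
\sum_\varepsilon\varepsilon_m\varepsilon_n\exp\Big[\sum J_{jl}\sin|\phi_j|\sin|\phi_l|\,\varepsilon_j\varepsilon_l\Big],
\]
where the inner sum runs over the untwisted links. When the exponential is expanded, each term sums to a nonnegative number. A path from $m$ to $n$ gives a positive one.
\end{proof}

Out of equilibrium there may be circulation without flux. We isolate the effect of the gauge field by taking the part that changes sign with it,
\[
\Delta^X_P=\cJ^X_P(\theta)-\cJ^X_P(-\theta).
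\]

\begin{theorem}\label{th:exist}
Fix any graph, nonlinearities, temperatures, chemical potentials and gauge field, and let the coupling be Hermitian.

(i) If all fluxes are multiples of $\pi$, then every $\Delta^X_P$ vanishes.

(ii) If a simple cycle $P$ has $\sin\Phi(P)\ne0$, then $\Delta^p_P\ne0$ for all $(\alpha_m,C_{mn})$ outside a closed set of Lebesgue measure zero. If the baths are varied too, then $\Delta^E_P\neq0$ for almost all $(\alpha_m,C_{mn},T_m,\mu_m)$.
\end{theorem}

\begin{proof}
In case (i), $\theta$ and $-\theta$ are gauge equivalent.

For (ii), replace $\alpha_m+i$ by $\alpha_m+i\eta$ in Eq.~\eqref{eq:dnls}, with $\eta$ real. This leaves $\rho_0$ unchanged, and multiplies by $\eta$ the explicit factors $i$ in $K_{mn}$, in Eq.~\eqref{eq:form} and in the first of Eqs.~\eqref{eq:fdt}. The proofs of Lemma~\ref{lem} and of Eqs.~\eqref{eq:bound} and \eqref{eq:time} for the particle current are unaffected. In particular, $\Delta^p_P$ is real analytic on the connected set of all $(\alpha,\eta,C)$ with $\alpha_m>0$.

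At $\eta=0$, each $\cL_m$ is self-adjoint, and strictly negative on functions of zero mean. The spectral theorem gives $s_m>0$ and $\alpha_mT_mg_m=-\dot s_m>0$, whatever $T_m$ and $\mu_m$ are. Also $K_{mn}=\alpha_mC_{mn}e^{i\theta_{mn}}$. Take $C_{mn}=C$ on the $L$ links of $P$ and zero elsewhere. Apart from the common factor $-C^Le^{i\Phi(P)}$, every integrand in Eq.~\eqref{eq:time} is then positive. All other walks that wind around $P$ have length at least $L+2$. Therefore
\[
\Delta^p_P=-c\,C^L\sin\Phi(P)+O(C^{L+2}),\qquad c>0 .
\]

So $\Delta^p_P$ is not identically zero, and by analyticity it is nonzero somewhere in the open set $\eta>0$. There a rescaling of time maps $(\alpha,\eta)$ to $(\alpha/\eta,1)$ without changing the stationary state. Hence $\Delta^p_P$ is a nonzero analytic function of $(\alpha,C)$ in the original model, and its zero set is closed and has measure zero.

Finally, $\Delta^E_P$ is analytic by Lemma~\ref{lem}. By Theorem~\ref{th:eq}, it is nonzero when only the links of $P$ are coupled, $T$ is uniform, and $\mu$ is uniform and nonzero.
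\end{proof}

The exceptional set in (ii) cannot be dropped, even when all couplings are positive. Join two nodes by three identical paths carrying the phases $0$, $2\pi/3$ and $4\pi/3$, at uniform $T$ and $\mu$. Rotating one of the two nodes by $2\pi/3$ is equivalent to permuting the paths, so the three currents are equal. Gauge invariance of $Z$ makes their sum zero. All currents therefore vanish, although every simple cycle has flux $\pm2\pi/3$.

\section{Application to the plaquette}\label{sec:plaq}

Consider a ring of $L$ oscillators with Hermitian coupling $C$, uniform $\mu$ and arbitrary temperatures. The plaquette is the case $L=4$. By Theorem~\ref{th:loop}, the flux-dependent part of $\av{j^X_{L1}}$ is
\[
-2C^L\im[\kappa^Xe^{i\Phi}]+O(C^{L+2}),
\]
where $-C^L\kappa^X$ is the weight of the simple cycle.

Equation~\eqref{eq:fdt} implies $i(\nu-\mu)S_a=T_a(\chi_a-\chi_a^*)$. In terms of $\Pi_a=\prod_{j\le a}\chi_j\prod_{j>a}\chi_j^*$, the integrand of $\kappa^p$ is therefore $\sum_aT_a(\Pi_a-\Pi_{a-1})/[i(\nu-\mu)]$. We sum by parts, and use the facts that $\Pi_L=\Pi_0^*$ extends analytically to the upper half plane and that $\chi_j(\mu)=\av{p_j}_0/T_j$. The result is
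\begin{align}
\kappa^p&=\frac{T_1+T_L}{2}\prod_{j=1}^L\frac{\av{p_j}_0}{T_j}+\sum_{a=1}^{L-1}(T_a-T_{a+1})\;{\rm PV}\!\!\int\frac{d\nu}{2\pi i}\,\frac{\Pi_a(\nu)}{\nu-\mu},\label{eq:kp}\\
\kappa^Q&=\sum_{a=1}^{L-1}(T_a-T_{a+1})\int\frac{d\nu}{2\pi i}\,\Pi_a(\nu).
\end{align}
These formulas are exact in the temperature differences, each $\chi_j$ being evaluated at its own temperature. Only the first term of Eq.~\eqref{eq:kp} survives in equilibrium. The flux can steer heat, but a thermodynamic force is needed to drive it.

The plaquette of Ref.~\cite{b16} has $\omega=\omega^0+\lambda p$ and, in our notation, $A_{mn}=Ce^{i\beta_{mn}}$, so that $\Phi=\sum_P\beta_{mn}$ modulo $2\pi$. The gauge construction requires $\beta_{nm}=-\beta_{mn}$. With identical baths, Theorem~\ref{th:ep} then shows that the plaquette is in equilibrium at every flux. Theorem~\ref{th:eq} shows that particles circulate exactly when $\sin\Phi\ne0$, at all $C>0$ and $T>0$.

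The decrease of the circulation with temperature reported there can now be quantified. At large $T$ one has $\av p_0=\sqrt{2T/(\pi\lambda)}+O(1)$. By Eq.~\eqref{eq:bound}, the walks of length six or more contribute $O(T^{-2})$. The equilibrium current is odd in $\Phi$, so it has no flux-independent part. Adding the four links gives, for any fixed $C$,
\begin{equation}
\cJ^p_P=-\frac{32\,C^4}{\pi^2\lambda^2T}\,\sin\Phi+O(T^{-3/2}).
\end{equation}

Reference~\cite{b16} also reports stationary currents at $T=\mu=0$, with $\omega^0=1$ and $C=0.1$. For antisymmetric phases, Eq.~\eqref{eq:dnls} gives in that case
\[
\frac{d}{dt}\sum_mp_m\le-2\alpha(\omega^0-2C)\sum_mp_m ,
\]
so all amplitudes decay. Those currents therefore require a non-Hermitian $A$, such as one whose phases have a symmetric part. They cannot be due to the curvature alone.

\section{Conclusions}\label{sec:concl}

The coupling of a nonlinear oscillator network contains two different kinds of gauge invariants. The ratios $r_{mn}$, together with the differences of chemical potential, decide whether entropy is produced. The fluxes enter the currents through Wilson loops, whose sum we have shown to converge uniformly in the size of the network. The particle circulation predicted in Ref.~\cite{b16} exists on any cycle with flux other than $0$ or $\pi$, for any bath profile, and for almost all dampings and Hermitian couplings.

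There are two main limitations. First, every node must have its own bath at positive temperature, so chains driven only at their ends are not covered. Second, the series is proved to converge only for $q<1$, a condition that we have not optimised and that is restrictive at weak damping. The finite-temperature simulations of Ref.~\cite{b16} at $\alpha=0.02$, $C=0.1$ and $T=0.3$ lie outside it. Theorems~\ref{th:ep}, \ref{th:eq} and \ref{th:exist} are free of this second limitation.

Equation~\eqref{eq:weight} could be tested without fitting parameters, since it predicts the leading flux dependence of the currents from the couplings and from measurements on the isolated oscillators. Nonlinear versions of the resonator loops of Ref.~\cite{slim}, with dissipative couplings added, would be a natural setting.

\end{document}
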